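# Speed limit for the decay of the breather in a nonspherical unitary Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** SO(2,1) symmetry forbids damping of the breathing mode of a unitary Fermi gas, but only in an exactly isotropic and harmonic trap. We extend this protection to imperfect traps. From the many-body Schrödinger equation we prove that, after a sudden change of the trap strength, the breathing amplitude obeys $A(t)\ge A(0)\cos(2\Delta\omega\,t)$ until the right side vanishes. Here $\Delta\omega$ is the spread of the trapping frequencies. The bound holds for every atom number, polarization, temperature and amplitude, and its time scale $1/\Delta\omega$ is optimal. A bound of the same form holds in anharmonic traps. At small amplitude we obtain the center and variance of the breathing line exactly, and with them the optimal long-time rate. Away from resonance, the decay in a spherical trap is limited by an equilibrium susceptibility of the contact.

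---

At a Feshbach resonance the $s$-wave scattering length $a$ of a two-component Fermi gas diverges, and the interaction provides no length scale [1]. In an isotropic harmonic trap the gas then has an SO(2,1) symmetry, and its size oscillates forever at twice the trapping frequency [2–4]. Wang *et al.* realized this system and observed a breathing mode with a normalized damping rate $\Gamma_B/\omega_B\approx0.005$ [5]. Sun *et al.* lowered the ratio to $0.002$ and reached large amplitudes [6], and the breather has since been used to test reversibility [7].

These traps are about 5% aspherical and slightly anharmonic, so the symmetry is broken and the exact solution does not apply. The residual damping has been estimated with a scaling ansatz for the Navier–Stokes equation [6] and, for thermal gases, with kinetic theory [8]. Weak symmetry breaking has been treated perturbatively [9–11], and the dynamic virial theorem has been extended to anharmonic traps [12]. However, these treatments need an ansatz or a small parameter, or give equations that do not close. To our knowledge, no microscopic argument limits how fast a macroscopic breathing motion can decay in an imperfect trap.

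In this letter, we derive such a limit without any hydrodynamic, kinetic or local-density approximation. We treat aspherical and anharmonic traps at arbitrary amplitude, and show in what sense the result is optimal. We then determine the small-amplitude spectrum, compare with the experiments, and consider a gas tuned away from resonance. The work is theoretical, and complete derivations are given in the Supplemental materials.

We set $\hbar=m=1$. The Hamiltonian of $N$ atoms is $H=H_0+\sum_jV(\mathbf r_j)$, where $H_0$ contains the kinetic energy and the zero-range interaction. We write $\langle f\rangle$ for the expectation value of $\sum_j f(\mathbf r_j)$, and define $K=\langle r^2\rangle/2$ and $U=\langle V\rangle$. The conserved energy is $E=E_{\rm rel}+U$, where $E_{\rm rel}$ is the expectation value of $H_0$. The cloud size obeys the dynamic virial theorem [13,14],

$$
\ddot K=2E_{\rm rel}-\langle\mathbf r\cdot\nabla V\rangle+\frac{C}{4\pi a},\tag{1}
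$$

where $C$ is Tan's contact. Until the last part of the letter we take $1/a=0$.

The gas is prepared from a thermal state or the ground state of $H$, with energy $E_0$, by any unitary process that raises its energy. An example is the power modulation used in Refs. [5,6]. The one thermodynamic fact that we need is passivity: no unitary operation can bring such a gas below the energy $E_0$ [15].

Consider first a harmonic trap with frequencies $\omega_i$ ($i=x,y,z$) between $\omega_-$ and $\omega_+$, and let $\Delta\omega=\omega_+-\omega_-$. The instantaneous shape of the cloud defines weights $p_i=\langle x_i^2\rangle/\langle r^2\rangle$, a mean frequency and a spread,

$$
\bar\omega^2=\sum_ip_i\omega_i^2,\qquad
\sigma^2=\frac1{\bar\omega^2}\sum_ip_i(\omega_i^2-\bar\omega^2)^2\le\Delta\omega^2 .\tag{2}
$$

The breathing amplitude is the usual combination of acceleration and velocity,

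$$
A^2=\tfrac14\ddot K^2+\bar\omega^2\dot K^2 .\tag{3}
$$

It cannot exceed $A_m=\sqrt{E^2-E_0^2}$, so we write $A=A_m\cos\varphi$ with $0\le\varphi\le\pi/2$. Our main result is

$$
|\varphi(t)-\varphi(0)|\le2\int_0^t\sigma\,dt'\le2\Delta\omega\,t .\tag{4}
$$

A sudden change of the overall trap strength, of any size, prepares $\varphi(0)=0$. In that case

$$
\boxed{A(t)\ge A(0)\cos(2\Delta\omega\,t),\qquad 0\le t\le\frac{\pi}{4\Delta\omega}.}\tag{5}
$$

The undamped breather of Refs. [4,5] is the special case $\Delta\omega=0$. Equations (4) and (5) hold for any anisotropy and any value of $N$, the temperature or the amplitude. They show that the loss of amplitude in a given time is of second order in $\Delta\omega$.

The mechanism is as follows. Let $E_{\rm int}=E_{\rm rel}-\dot K^2/4K$ be the energy left after removing the uniform radial flow. The quantity $J=\dot U-\bar\omega^2\dot K$ measures the flow that changes the shape of the cloud. We find

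$$
\frac{dA^2}{dt}=-4J\,(E_{\rm int}-U),\qquad |J|\le\sigma\sqrt{A_m^2-A^2}.\tag{6}
$$

The first relation says that the breather loses amplitude only through this flow. The second says that the flow is limited by the amplitude already lost. If it were larger, a phase imprint and a dilation would violate passivity. Since $|E_{\rm int}-U|\le A$, the two relations give Eq. (4).

The bound resembles the Mandelstam–Tamm relation [16], but it concerns a macroscopic observable and its rate does not grow with $N$. Bounding a current by an available energy is a known device in the theory of the nonlinear Schrödinger equation [17] and of macroscopic speed limits [18]. The new step is to combine it with the conformal invariant $E^2-A^2$, which closes the inequality.

Two features of Eq. (4) are optimal. First, every sudden quench gives $\varphi=2\sigma t+o(t)$ at short times, so the factor 2 multiplying $\sigma$ cannot be lowered. Second, a polarized gas can lose its whole amplitude at $\Delta\omega\,t=2\pi/3$. A resonantly interacting pair can lose at least three quarters by the same time. Thus no lifetime of higher order than $1/\Delta\omega$ holds for all atom numbers and temperatures.

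Next we allow anharmonicity. Let $V$ have its minimum $V(0)=0$, and let all eigenvalues of its Hessian lie between $\omega_-^2$ and $\omega_+^2$ everywhere. No symmetry of $V$ is assumed. We define $A^2=E^2-E_*^2$, where $E_*$ is the lowest energy reachable by a radial kick and a dilation. For a harmonic trap this coincides with Eq. (3). With $\varrho=\omega_+/\omega_-$, we prove

$$
|\varphi(t)-\varphi(0)|\le\varrho^2(1+\varrho)\,\Delta\omega\,t .\tag{7}
$$

The rate again tends to $2\Delta\omega$ for a nearly perfect trap. At each turning point of the oscillation, $A$ equals the measurable quantity $|\ddot K|/2$ to within a factor $\varrho^{2}$. To apply Eq. (7) to an optical trap of finite depth, the potential must be continued convexly beyond the occupied region.

At small amplitude in a harmonic trap we can go further. After a weak radial kick,

$$
\Phi(t)\equiv\frac{\dot K(t)}{\dot K(0)}=\int\cos\Omega t\,d\mu(\Omega),
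$$

where $\mu$ is the normalized monopole strength function. Sum rules, in the spirit of Ref. [19], give

$$
\int\Omega^2d\mu=4\bar\omega^2,\qquad \int(\Omega^2-4\bar\omega^2)^2d\mu=16\,\bar\omega^2\sigma^2,\tag{8}
$$

with $\bar\omega$ and $\sigma$ evaluated in equilibrium. The line therefore has the same center and variance, in $\Omega^2$, as that of an ideal gas with the same widths. It is a single undamped line if and only if the trap is spherical. After $n$ periods, at $t_n=n\pi/\bar\omega$, Eq. (8) implies

$$
\Phi(t_n)\ge\cos(k_n\sigma t_n),\qquad k_n=\frac{4n}{4n-1},\tag{9}
$$

as long as $k_n\sigma t_n\le\pi$. The long-time rate $\sigma$ is half that in Eq. (4), and the ideal gas shows that it is the best possible.

A longer lifetime requires that the quadrupole mode have little strength near $2\bar\omega$. Suppose that its normalized strength, averaged over windows around $2\bar\omega$ of width about $1/t_n$ or more, is at most $\rho_Q$ per unit frequency (see Sec. IV for the precise condition). Then

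$$
\Phi(t_n)\ge1-4k_n\rho_Q\,\sigma^2t_n ,\tag{10}
$$

and the lifetime is at least of order $1/(\rho_Q\sigma^2)$. The asphericity damping formula of Ref. [6] is recovered from the same identity when a hydrodynamic line shape is inserted.

For comparison, we take the frequency ratios $1234:1165:1204$ reported in Ref. [5]. They give $\Delta\omega\approx0.057\bar\omega$ and, for nearly equal widths, $\sigma\approx0.047\bar\omega$. In a harmonic trap of this shape, at least 93% of the amplitude survives the first period after a quench of any size. Equation (5) excludes a complete decay for four periods, and Eq. (9) does so for ten. An ideal gas in the same trap dephases in about twelve periods, whereas the observed decay time is about thirty. The guarantee is thus shorter than the observed lifetime, as it must be. If the breathing measurement used the same trap shape, the extra lifetime reflects the collective quadrupole response and cannot come from scale invariance alone.

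Finally, we let $a$ be finite in a spherical harmonic trap. The amplitude has a natural extension to this case (Sec. V), and

$$
|\varphi(t)-\varphi(0)|\le\frac{\sqrt\kappa}{|a|}\int_0^t\frac{dt'}{r_{\rm rms}(t')},\qquad
\kappa=\sup\frac1{4\pi N}\left(\frac{\partial C}{\partial a^{-1}}\right)_{S,K}.\tag{11}
$$

Here $r_{\rm rms}^2=2K/N$, and the supremum runs over equilibrium states across the BEC-BCS crossover at the initial entropy $S$. The susceptibility is normalized to 1 for free dimers. A trap quench again gives $\varphi(0)=0$. A static property of the equation of state therefore limits the damping at any amplitude, with no model of the bulk viscosity.

In conclusion, we have turned the exact persistence of the breather in a spherical unitary gas into a quantitative stability law for imperfect traps. Equations (4), (7) and (9) need no input beyond the trap and the cloud widths. Equation (10) requires quadrupole data, and Eq. (11) requires $\kappa$, which we have not computed. We have treated trap imperfections and detuning separately. The results at resonance rest only on scale invariance and passivity, so they also apply to other scale-invariant gases. Extending the $1/\sigma^2$ lifetime to large amplitudes remains open.

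---

# Supplemental materials

## I. Elementary identities

The interaction is imposed by the Bethe–Peierls condition. For equal masses, Goto proved for all atom numbers that $H_0\ge0$ when $1/a\le0$, and $H_0\ge-2N_\uparrow N_\downarrow/(Na^2)$ when $a>0$ [20]. All states below have finite mean energy. We use three standard operations.

1. A phase imprint $\exp[i\sum_jf(\mathbf r_j)]$ preserves the boundary condition, the density and the contact. It changes $E_{\rm rel}$ by $J_f+G_f/2$, where $J_f=d\langle f\rangle/dt$ at fixed $f$ and $G_f=\langle|\nabla f|^2\rangle$.
2. At unitarity, a dilation by $\lambda$ sends $E_{\rm rel}\to E_{\rm rel}/\lambda^2$ and $U\to\langle V(\lambda\mathbf r)\rangle$.
3. For a fixed state, $E_{\rm rel}$ is linear in $1/a$ with slope $-C/4\pi$ [14].

Suppose that $\langle\mathbf r\cdot\nabla f\rangle=0$, and imprint the phase $-(\dot K/4K)r^2-(J_f/G_f)f$. The cross term vanishes, so

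$$
E_{\rm rel}\to E_{\rm int}-\frac{J_f^2}{2G_f}.\tag{S1}
$$

At unitarity, Eq. (1) and $\dot E_{\rm rel}=-\dot U$ give

$$
\dot E_{\rm int}=-\dot U-\frac{\dot K}{2K}\bigl(2E_{\rm int}-\langle\mathbf r\cdot\nabla V\rangle\bigr).\tag{S2}
$$

We repeatedly use the implication

$$
\left|\frac{dA^2}{dt}\right|\le2\gamma(t)\,A\sqrt{A_m^2-A^2}
\quad\Longrightarrow\quad
|\varphi(t)-\varphi(0)|\le\int_0^t\gamma\,dt' .\tag{S3}
$$

Where $0<\varphi<\pi/2$, the hypothesis reads $|\dot\varphi|\le\gamma$. By continuity there is a subinterval on which $\varphi$ runs from $\varphi(0)$ to $\varphi(t)$ while staying strictly between these values. Integration over that subinterval proves Eq. (S3), including the cases where $\varphi$ touches $0$ or $\pi/2$.

## II. Breathing in an aspherical harmonic trap

### A. Derivation of the speed limit

Here $U=\bar\omega^2K$ and $\ddot K=2(E_{\rm rel}-U)$. Equation (3) then becomes

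$$
A^2=E^2-E_*^2,\qquad E_*^2\equiv4UE_{\rm int}.\tag{S4}
$$

In a spherical trap, $E_*^2$ is the conserved classical counterpart of the SO(2,1) Casimir operator [2,4].

At each instant choose $f=V-\bar\omega^2r^2/2$. By Eq. (2),

$$
\langle\mathbf r\cdot\nabla f\rangle=0,\qquad G_f=2U\sigma^2,\qquad J_f=\dot U-\bar\omega^2\dot K=J .
$$

If $\sigma=0$, the trap is spherical and $J=0$. Otherwise we apply Eq. (S1), followed by a dilation. Passivity requires

$$
\frac1{\lambda^2}\left(E_{\rm int}-\frac{J^2}{4U\sigma^2}\right)+\lambda^2U\ge E_0\qquad\text{for all }\lambda>0 .
$$

Minimizing over $\lambda$ gives

$$
J^2\le\sigma^2(E_*^2-E_0^2)=\sigma^2(A_m^2-A^2).\tag{S5}
$$

In particular, $A\le A_m$.

With $\dot U=J+U\dot K/K$, Eq. (S2) reduces to $\dot E_{\rm int}=-J-E_{\rm int}\dot K/K$. The terms in $\dot K$ cancel in the derivative of $UE_{\rm int}$, leaving

$$
\frac{dE_*^2}{dt}=4J(E_{\rm int}-U).\tag{S6}
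$$

This completes Eq. (6). Since $0\le E_{\rm int}+U\le E$,

$$
(E_{\rm int}-U)^2=(E_{\rm int}+U)^2-E_*^2\le A^2 .
$$

Equation (S3) therefore holds with $\gamma=2\sigma$.

To bound $\sigma$, we use $\sum_ip_i(\omega_+^2-\omega_i^2)(\omega_i^2-\omega_-^2)\ge0$, as in the Bhatia–Davis inequality [21]. It gives

$$
\sigma^2\le\omega_+^2+\omega_-^2-\bar\omega^2-\frac{\omega_+^2\omega_-^2}{\bar\omega^2}\le\Delta\omega^2 .
$$

This proves Eq. (4).

A nonzero $A$ describes a real oscillation. Differentiating $\ddot K=2E-4U$ gives

$$
\frac{d^3K}{dt^3}+4\bar\omega^2\dot K=-4J,\qquad |J|\le\sigma A\tan\varphi .
$$

Thus $\dot K$ obeys an oscillator equation whose frequency lies between $2\omega_-$ and $2\omega_+$. The forcing has relative size at most $(\sigma/\bar\omega)\tan\varphi$.

### B. Preparation and detection

Let the gas be in equilibrium in the potential $PV$, and switch $P$ to 1 at $t=0$. This state is a dilation of a thermal state of $H$, so it belongs to our class. At $t=0$ we have $\dot K=0$, and the virial theorem gives $E_{\rm rel}=PU$. Undoing the dilation shows that $E_0=2\sqrt P\,U=E_*$. Hence $\varphi(0)=0$ and $A_m=|P-1|U$, which proves Eq. (5).

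For a modulation $P(t)$, the calculation leading to Eq. (S6) gives $dE_*^2/dt=4J(E_{\rm int}-PU)$, with $U$ still defined by $V$. Equation (S5) is unchanged. The angle at the end of the pulse therefore satisfies

$$
A_m\sin\varphi(0)\le2\int_{\rm pulse}\sigma\,|E_{\rm int}-PU|\,dt .
$$

After release, Eq. (1) gives $K(t+t_f)=K+\dot Kt_f+E_{\rm rel}t_f^2$ for any cloud shape. Images at several flight times $t_f$, together with the in-situ widths, thus determine $A$.

### C. Optimality

Just after the quench, the unbalanced force is $(P-1)\nabla V$. It produces

$$
J=(P-1)\,t\,\langle\nabla V\cdot\nabla f\rangle+o(t)=2(P-1)U\sigma^2t+o(t).
$$

Equation (S6) then gives $E_*^2-E_0^2=4A_m^2\sigma^2t^2+o(t^2)$. This is $\varphi=2\sigma t+o(t)$.

A fully polarized gas is ideal, and its widths after the quench are

$$
\langle x_i^2\rangle_t=\langle x_i^2\rangle_0\,(\cos^2\omega_it+P\sin^2\omega_it).
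$$

Take equally spaced frequencies and a high temperature, and let $\Delta\omega/\bar\omega\to0$ at fixed $\Delta\omega\,t$. Then $p_i(0)\to1/3$ and

$$
\frac{A}{A_m}\to\Bigl|\sum_ip_i(0)\,e^{2i\omega_it}\Bigr|=\frac{|1+2\cos\Delta\omega\,t|}{3},
$$

which vanishes at $\Delta\omega\,t=2\pi/3$.

Now take one $\uparrow\downarrow$ pair in its ground state at unitarity, in the same limit. Its energy is $2\bar\omega$ [22], of which $3\bar\omega/2$ belongs to the center of mass. The center of mass is an ideal particle and dephases as above. Both $\dot K$ and $\ddot K$ are sums of center-of-mass and relative parts. By passivity, the relative part contributes at most its own maximal amplitude, $A_m/4$. Hence $A\le A_m/4+o(A_m)$ at $\Delta\omega\,t=2\pi/3$.

## III. Breathing in an anharmonic trap

### A. Energy under dilation

Define the strictly convex function

$$
\mathcal E(\lambda)=\frac{E_{\rm int}}{\lambda^2}+\langle V(\lambda\mathbf r)\rangle .
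$$

Its minimum is $E_*=\mathcal E(\lambda_*)$, and passivity gives $E_*\ge E_0$. A radial kick or a dilation of the equilibrium state prepares $E_*=E_0$, that is, $\varphi(0)=0$.

Put

$$
z=\lambda/\lambda_*,\qquad W=E_{\rm int}/\lambda_*^2,\qquad v(z)=\langle V(z\lambda_*\mathbf r)\rangle,\qquad k_\pm=\omega_\pm^2\lambda_*^2K .
$$

Then $v(0)=v'(0)=0$ and $2k_-\le v''\le2k_+$. Stationarity at $\lambda_*$ gives $v'(1)=2W$. It follows that

$$
k_-\le W\le k_+,\qquad 2k_-\le E_*\le2k_+ .\tag{S7}
$$

We can write

$$
\mathcal E-E_*=W(z^{-2}+2z-3)+\bigl[v(z)-v(1)-v'(1)(z-1)\bigr].
$$

The coefficient of $W$ is nonnegative, and adding $(z-1)^2$ to it gives $(z-1/z)^2$. Therefore

$$
k_-(z-1/z)^2\le\mathcal E-E_*\le k_+(z-1/z)^2 .\tag{S8}
$$

Let $\Lambda=\lambda_*^2-\lambda_*^{-2}$. The energy is $E=\mathcal E(1)+\dot K^2/4K$. Inserting Eqs. (S7) and (S8) into $A^2=(E-E_*)(E+E_*)$ gives

$$
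A\ge k_-|\Lambda| .\tag{S9}
$$

At a turning point $E=\mathcal E(1)$, so also $A\le k_+|\Lambda|$. There, with $z=1/\lambda_*$, Eq. (1) gives

$$
-\ddot K=\mathcal E'(1)=2W(z-z^{-2})+z\,[v'(z)-v'(1)] .
$$

The two terms have the same sign, so $|\ddot K|/2$ also lies between $k_-|\Lambda|$ and $k_+|\Lambda|$. Hence $\varrho^{-2}\le|\ddot K|/2A\le\varrho^2$.

### B. Derivation of the speed limit

Because $\lambda_*$ is a minimizer, $\dot E_*$ is the time derivative of $\mathcal E$ at fixed $\lambda=\lambda_*$. Let

$$
f_0(\mathbf r)=V(\lambda_*\mathbf r)-\lambda_*^{-2}V(\mathbf r).
$$

Equation (S2) and the condition $\mathcal E'(\lambda_*)=0$ give

$$
\dot E_*=J_{f_0}-\frac{\dot K}{2K}\langle\mathbf r\cdot\nabla f_0\rangle=J_f,\qquad f=f_0-\tfrac12cr^2 ,\tag{S10}
$$

where $c=\langle\mathbf r\cdot\nabla f_0\rangle/2K$. This choice makes $\langle\mathbf r\cdot\nabla f\rangle=0$ and minimizes $G_f$ over $c$.

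With $V''$ denoting the Hessian,

$$
\nabla f_0=\lambda_*^{-2}\int_1^{\lambda_*}\bigl[3s^2(\nabla V)(s\mathbf r)+s^3V''(s\mathbf r)\,\mathbf r\bigr]ds=\Lambda\,M(\mathbf r)\,\mathbf r .
$$

Here $M$ is an average of Hessians, since $(\nabla V)(s\mathbf r)=s\int_0^1V''(s's\mathbf r)\,\mathbf r\,ds'$. Its eigenvalues therefore lie between $\omega_-^2$ and $\omega_+^2$. Set $D=(\omega_+^2-\omega_-^2)/2$ and compare with the choice $c=\Lambda(\omega_+^2+\omega_-^2)/2$. Using Eq. (S9), we obtain

$$
\lambda_*^2G_f\le2\lambda_*^2KD^2\Lambda^2\le\frac{2D^2A^2}{\omega_-^2k_-}.\tag{S11}
$$

Equation (S1), a dilation and passivity give $\mathcal E(\lambda)-J_f^2/(2G_f\lambda^2)\ge E_0$. By Eq. (S8),

$$
\frac{J_f^2}{2\lambda_*^2G_f}\le z^2(E_*-E_0)+k_+(1-z^2)^2 .
$$

We choose $z^2=E_0/E_*$ and use $k_+\le\varrho^2E_*/2$, which follows from Eq. (S7). This yields

$$
\frac{J_f^2}{2\lambda_*^2G_f}\le\varrho^2\,\frac{E_*^2-E_0^2}{2E_*}.\tag{S12}
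$$

Combining Eqs. (S10)–(S12) with $E_*\le2\varrho^2k_-$ gives

$$
\left(\frac{dA^2}{dt}\right)^2=4E_*^2J_f^2\le\frac{16\varrho^4D^2}{\omega_-^2}\,A^2(A_m^2-A^2).
$$

Equation (S3) thus holds with $\gamma=2\varrho^2D/\omega_-=\varrho^2(1+\varrho)\Delta\omega$. This proves Eq. (7).

## IV. Spectrum of the small-amplitude breathing mode

Let $|l\rangle$ be the eigenstates of $H$ in a harmonic trap, with thermal weights $w_l$. For each pair with $\Omega=E_m-E_l>0$, give $\mu$ the weight $(w_l-w_m)\,\Omega\,|\hat K_{ml}|^2/K$ at frequency $\Omega$. Hats denote one-body operators, with $\hat K=\sum_jr_j^2/2$. Linear response gives $\Phi(t)=\int\cos\Omega t\,d\mu$.

The $f$-sum rule reads

$$
{\rm Re}\sum_{E_m>E_l}(w_l-w_m)\,\Omega\,\hat f_{lm}\hat g_{ml}=\tfrac12\langle\nabla f\cdot\nabla g\rangle .\tag{S13}
$$

Taking $f=g=r^2/2$ shows that $\mu$ has total weight 1.

In operator form, Eq. (1) is $d^2\hat K/dt^2=2H-4\hat V$. It implies $\Omega^2\hat K_{ml}=4\hat V_{ml}$. For the quadrupole function $f=V-\bar\omega^2r^2/2$, this gives

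$$
\hat f_{ml}=\bar\omega\,x\,\hat K_{ml},\qquad x=\frac{\Omega^2-4\bar\omega^2}{4\bar\omega}.
$$

Now apply Eq. (S13) with $g=r^2/2$ and with $g=f$. The results are $\int x\,d\mu=0$ and $\int x^2d\mu=\sigma^2$, which are Eq. (8). The normalized strength function of $\hat f$ is exactly $d\nu=x^2d\mu/\sigma^2$.

Define $F(y)=\cos[\min(\sqrt y,\pi)]$, which is convex and nonincreasing for $y\ge0$. We claim that

$$
\cos\Omega t_n=\cos[(\Omega-2\bar\omega)t_n]\ge F(k_n^2x^2t_n^2).\tag{S14}
$$

If $\Omega\ge2\bar\omega-\pi/t_n$, then

$$
|\Omega-2\bar\omega|=\frac{4\bar\omega|x|}{\Omega+2\bar\omega}\le k_n|x|,
$$

and the claim follows. For smaller $\Omega$ we have $k_n|x|t_n>\pi$, so the right side is $-1$. Jensen's inequality applied to Eq. (S14) proves Eq. (9).

For the ideal gas, $\mu=\sum_ip_i\,\delta(\Omega-2\omega_i)$. In the limit $\Delta\omega/\bar\omega\to0$ this gives $\Phi(t_n)=1-\sigma^2t_n^2/2+O(\Delta\omega^4t_n^4)$. Hence no smaller long-time rate is possible.

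The precise condition for Eq. (10) is

$$
\nu(|x|\le y)\le2\rho_Q\,y\qquad\text{for all }y\ge y_0=\frac{2}{k_nt_n}.
$$

Since $1-F(y)\le\min(y/2,2)$, Eq. (S14) gives

$$
1-\Phi(t_n)\le\sigma^2\!\int\!\frac{2\,d\nu}{\max(x^2,y_0^2)}
=\sigma^2\!\int_{y_0}^\infty\!\frac{4\,\nu(|x|\le y)}{y^3}\,dy\le4k_n\rho_Q\sigma^2t_n .
$$

As a consistency check, which is not used in the proofs, consider the exact relation

$$
1-\Phi(t_n)=\sigma^2\int\frac{1-\cos[(\Omega-2\bar\omega)t_n]}{x^{2}}\,d\nu .
$$

For a smooth density $\nu'$ it gives $\Gamma_B\simeq\pi\sigma^2\nu'(2\bar\omega)$. A quadrupole oscillator with frequency $\sqrt2\,\bar\omega$ and damping rate $\eta\bar\omega$ has $\nu'(2\bar\omega)=4\eta/[\pi\bar\omega(1+4\eta^2)]$. An axially symmetric trap with small asphericity $\delta=\Delta\omega/\bar\omega$ has $\sigma^2\simeq8\delta^2\bar\omega^2/9$. Together they give

$$
\frac{\Gamma_B}{\omega_B}\simeq\frac{16\eta\delta^2}{9+36\eta^2},
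$$

which is Eq. (3) of Ref. [6].

## V. Breathing away from resonance

Let $V=\omega^2r^2/2$ and $u=\sqrt K/a$. Define $Y(u)$ as the infimum of $KE_{\rm rel}$ at given $u$, over all states with the given atom numbers and entropy at least $S$. Dilation shows that it depends on $K$ and $a$ only through $u$. Each state contributes a linear function of $u$, so $Y$ is concave. Tan's relation gives

$$
-Y''=\frac{1}{4\pi}\left(\frac{\partial C}{\partial a^{-1}}\right)_{S,K}.
$$

We assume that $\kappa$ is finite, meaning that $Y+\kappa Nu^2/2$ is convex. Then $Y$ is continuously differentiable.

Put $q=\sqrt K\,C/4\pi$ and $h=KE_{\rm int}-Y(u)$. Remove the radial flow from the actual state, and evaluate its energy at another scattering length. For every $u'$ this gives

$$
KE_{\rm int}-q(u'-u)\ge Y(u')\ge Y(u)+Y'(u)(u'-u)-\tfrac12\kappa N(u'-u)^2 .
$$

Optimizing over $u'$ yields

$$
(q+Y')^2\le2\kappa Nh .\tag{S15}
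$$

Equation (1) gives $d(KE_{\rm int})/dt=-q\dot u$, so that

$$
\dot h=-(q+Y')\,\dot u .\tag{S16}
$$

Energy conservation reads

$$
\tfrac14\dot K^2=g(K)-h,\qquad g(K)=KE-\omega^2K^2-Y(\sqrt K/a).
$$

Let $g_m=\sup g$, and define

$$
A^2=\omega^2\dot K^2+4\omega^2[g_m-g(K)]=4\omega^2(g_m-h),\qquad A_m^2=4\omega^2g_m .
$$

Thus $A=\omega|\dot K|$ whenever the cloud passes through the maximum of $g$. At unitarity $Y=E_0^2/4\omega^2$, and the definition reduces to Eq. (3). A thermal state in any spherical harmonic trap minimizes $E_{\rm rel}$ at given $K$ and $S$. A trap quench therefore starts at $h=0$, that is, $\varphi(0)=0$.

Since $|\dot u|\le A/(2\omega|a|\sqrt K)$, Eqs. (S15) and (S16) give

$$
\left|\frac{dA^2}{dt}\right|\le\frac1{|a|}\sqrt{\frac{2\kappa N}{K}}\;A\sqrt{A_m^2-A^2}.
$$

Equation (S3) then proves Eq. (11).
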